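# A sharp stability threshold for the singular wave of the Korteweg-de Vries equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when the singular travelling wave $2/\sinh^2(x-4t)$ of the Korteweg-de Vries (KdV) equation is stable. Perturbations are measured in the Sobolev space $H^s$, in the frame of the moving pole. It is shown that the wave is orbitally and asymptotically stable for every $s>3/2$. It is also shown that the exponent $3/2$ is sharp: smooth perturbations that are arbitrarily small in $H^{3/2}$ can blow up in an arbitrarily short time. The instability follows from a necessary and sufficient blow-up criterion for rapidly decreasing data of any size with one pole. In particular, if the renormalized momentum $P$ is negative, the lifespan is at most a universal constant times $1/|P|$.

## 1 Introduction

The stability of the KdV soliton is well understood. Orbital stability was proved by Benjamin and Bona [1], and asymptotic stability by Pego and Weinstein [2] and by Martel and Merle [3]. The theory was extended to $L^2$ by Merle and Vega [4] and to $H^{-1}$ by Buckmaster and Koch [5]. Killip and Vişan [6] proved the orbital stability of multisolitons in $H^{-1}$.

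The KdV-equation has a second family of exponentially decaying travelling waves. These have a double pole on the real line, and none of the above results applies to them. Arkad'ev, Pogrebkov and Polivanov [7] developed an inverse scattering method for potentials with such poles. Grinevich and Novikov [8] showed that the Schrödinger operator is then symmetric in an indefinite inner product. Explicit solutions with colliding poles or complex eigenvalues are also known [9,10].

The stability of the singular wave was studied by Dorren and Snieder [11]. From series expansions and examples with rational reflection coefficients they concluded that the wave is unstable. They compare the perturbed and unperturbed solutions at the same point $x$, so that a displacement of the pole already gives an unbounded difference. This leaves open whether the wave keeps its shape. We know of no theorem on this question.

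In this paper we show that the shape is stable in $H^s$ for $s>3/2$ (Theorem 1) and unstable for $-3/2<s\le 3/2$ (Theorem 3). The singular wave is thus unstable in the energy space $H^1$, unlike the soliton. We also determine exactly which rapidly decreasing data with one pole blow up (Theorem 2). The tool is the Darboux transformation. The idea of transferring stability through such a transformation comes from refs.[4,5].

The paper is organized as follows. In Sec.2 solutions with a moving pole are defined. Stability is proved in Sec.3, and the blow-up criterion is derived in Sec.4. In Sec.5 an explicit example shows that the threshold is sharp. Conclusions are drawn in Sec.6, and two appendices contain the technical proofs.

## 2 Solutions with a moving pole

We study
$$u_t-6uu_x+u_{xxx}=0. \tag{1}$$
Its singular waves are $S_\mu(x-4\mu^2t)$, where
$$S_\mu(y)=2\mu^2/\sinh^2\mu y,\qquad \mu>0 .$$
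By the scaling $u\to\lambda^2u(\lambda x,\lambda^3t)$ it suffices to study $S=S_1$.

Write $H^\infty=\bigcap_m H^m(\mathbb R)$. A *regular solution* is a smooth solution whose $H^m$ norms are all locally bounded in $t$. Every real $v_0\in H^\infty$ generates a global regular solution $v$, and each $H^m$ norm of $v$ is bounded in time [12]. The $L^2$ norm of $v$ and the spectrum of $-\partial_x^2+v$ are constant. The conserved energies of Koch and Tataru [13, Theorem 9.1] give, for each real $s\ge0$,
$$\sup_t\|v(t)\|_{H^s}\le C\|v_0\|_{H^s}\quad\text{if }\|v_0\|_{H^s}\text{ is small}. \tag{2}$$

A *one-pole solution* is a real function
$$u(x,t)=S(y)+f(y,t),\qquad y=x-a(t), \tag{3}$$
that satisfies Eq.(1) for $y\ne0$. Here $a$ and $f$ are smooth, and all $H^m$ norms of $f$ are locally bounded in $t$. The terms of order $y^{-3}$ and $y^{-2}$ in Eq.(1) give
$$\dot a=4-6f(0,t),\qquad f_y(0,t)=0. \tag{4}$$
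We therefore take $a(0)=0$ and $u_0=S+f_0$, with $f_0\in H^\infty$ real and $f_0'(0)=0$. The wave is called *stable in $H^s$* if all such $f_0$ that are small in $H^s$ give global one-pole solutions, and $\sup_t\|f(t)\|_{H^s}\to0$ as $\|f_0\|_{H^s}\to0$. No other shift than $a(t)$ makes the difference between $u$ and the wave locally integrable.

A function $g$ has *finite order* at the pole if $y^Ng$ is smooth for some $N$. The finite part $\mathrm{fp}\!\int g$ is the constant term in the expansion of $\int_{|y|>\epsilon}g$ as $\epsilon\to0$. The expansion of $g(-\epsilon)-g(\epsilon)$ contains only odd powers, so
$$\mathrm{fp}\!\int g'=g(+\infty)-g(-\infty). \tag{5}$$
The same holds if there are finitely many poles. The *renormalized momentum* is
$$P=\mathrm{fp}\!\int u_0^2=\frac{16}{3}+4\ell(f_0)+\|f_0\|_{L^2}^2,\qquad \ell(g)=\mathrm{fp}\!\int\frac{g(y)}{\sinh^2y}\,dy. \tag{6}$$

A function $q$ solves Eq.(1) exactly when the Lax pair
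$$\chi_{xx}=(q+\mu^2)\chi,\qquad \chi_t=(2q-4\mu^2)\chi_x-q_x\chi \tag{7}$$
is compatible. The Wronskian $W(\chi_1,\chi_2)=\chi_1\chi_{2x}-\chi_{1x}\chi_2$ of two solutions is constant in $x$ and $t$. When time is fixed, "solution for $q$" refers to the first equation only.

With $r=\chi_x/\chi$, the Darboux transformation [14] replaces $q$ by $\tilde q=q-2r_x$. Thus
$$q=r_x+r^2-\mu^2,\qquad \tilde q=-r_x+r^2-\mu^2,\qquad q^2-\tilde q^2=\left(\tfrac43r^3-4\mu^2r\right)_x. \tag{8}$$
Where $\chi\neq0$, the function $\tilde q$ solves Eq.(1), and $1/\chi$ solves its Lax pair. If $\chi_1$ solves the pair for $q$ with any parameter, then $\chi_{1x}-r\chi_1$ solves the pair for $\tilde q$ with that parameter.

We also need the double transformation [14,15]. Let $q$ be real and $\operatorname{Re}\mu>0$, and let $\Omega$ satisfy
$$\Omega_x=|\chi|^2,\qquad \Omega_t=4|\chi_x|^2-(2q+8\operatorname{Re}\mu^2)|\chi|^2. \tag{9}$$
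These equations are compatible by Eq.(7). For real $\mu$ we take $\chi$ and $\Omega$ real. For non-real $\mu$ we take the particular solution $\Omega=\operatorname{Im}(\bar\chi\chi_x)/\operatorname{Im}\mu^2$.

Then $\Omega/\chi$ solves the pair for $\tilde q$ with parameter $\bar\mu$. For non-real $\mu$ it is a multiple of $\bar\chi_x-r\bar\chi$. For real $\mu$ the claim follows by reduction of order from $1/\chi$, since Eq.(9) gives $\Omega_t=(2\tilde q-4\mu^2)\Omega_x$. A second Darboux transformation yields
$$q-2\partial_x^2\log|\Omega|,\quad\text{with the solution }\bar\chi/\Omega\text{ at parameter }\mu. \tag{10}$$
By continuity this holds wherever $\Omega\ne0$.

The following facts are proved in Appendix A. The first two also hold for a single potential at a fixed time.

**(A1)** Let $q$, possibly complex, be regular for large $|x|$, and let $\operatorname{Re}\mu>0$. For a nonzero solution of Eq.(7), $\chi_x/\chi$ tends to $\mu$ or $-\mu$ at each end of the line, with a sign independent of $t$. Near that end the difference is bounded in every $H^m$, locally uniformly in $t$. Accordingly $\chi$ *grows* or *decays* there. The solutions that decay at a given end form a one-dimensional space.

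**(A2)** For a one-pole potential, the solutions of finite order form a two-dimensional space. We call them *admissible*. There is a basis $\theta_1=1/y+O(y)$, $\theta_2=y^2+O(y^3)$, real for real $\mu$, with $y\theta_j$ smooth. The functions $|\chi|^2$ of admissible solutions therefore have no $1/y$ term.

**(A3)** A one-pole solution is uniquely determined by its initial value.

## 3 The stability of the singular wave

In this section $s>3/2$, and $\epsilon=\|f_0\|_{H^s}>0$ is small. Constants may depend on $s$. We represent $u$ as the Darboux transform of a small regular solution $v$. Put
$$\mu=1+\nu,\qquad \phi_{\nu,h}(y)=\sinh y\,(\cosh y)^{\nu}\exp\int_0^yh,\qquad h(0)=0 .$$
Insert the logarithmic derivative $r=\coth y+\nu\tanh y+h$ in Eq.(8), with $q=v$ and $\tilde q=S+f$. The result is
$$f=A_-h-\nu\operatorname{sech}^2y+N(\nu,h), \tag{11}$$
$$v=A_+h+\nu\operatorname{sech}^2y+N(\nu,h), \tag{12}$$
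where
$$A_\pm h=\pm h'+2h\coth y,\qquad N=h^2+2\nu h\tanh y-\nu^2\operatorname{sech}^2y .$$

Introduce the real spaces
$$X^s=\{f\in H^s:f'(0)=0\},\qquad Y^s=\{h\in H^{s+1}:h(0)=0\}.$$
The map $N:\mathbb R\times Y^s\to X^{s+1}$ is bounded and quadratic. In Appendix B it is shown that, for every $s>3/2$,
$$A_+:Y^s\to H^s\quad\text{and}\quad \Lambda:\mathbb R\times Y^s\to X^s,\quad \Lambda(\nu,h)=A_-h-\nu\operatorname{sech}^2y, \tag{13}$$
are isomorphisms.

We first remove the pole at $t=0$. By the contraction principle, Eq.(11) with $f=f_0$ has a solution with $|\nu|+\|h_0\|_{H^{s+1}}\le C\epsilon$. Since $f_0-N\in X^{s+1}$, Eq.(13) gives $h_0\in Y^{s+1}$, and by iteration $h_0\in H^\infty$.

The value of $\nu$ is found by applying $\ell$ to Eq.(11). We have $A_-h/\sinh^2y=-(h/\sinh^2y)'$ and $\ell(\operatorname{sech}^2y)=-4$, and $\ell$ is bounded on $X^s$ by Sobolev embedding. Hence
$$\nu=\tfrac14\ell(f_0)+O(\epsilon^2).$$

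Eq.(12) now defines $v_0\in H^\infty$ with $\|v_0\|_{H^s}\le C\epsilon$. By Eq.(2) the corresponding solution satisfies $\|v(t)\|_{H^s}\le C\epsilon$ for all $t$.

Next we restore the pole. Let $\phi$ solve Eq.(7) for $v$, with initial value $\phi_{\nu,h_0}$, and let
$$\dot a=4\mu^2-2v(a,t),\qquad a(0)=0. \tag{14}$$
Along this curve $d\phi/dt=-v_x\phi$, so that $\phi(a(t),t)=0$.

Keeping $\nu$ fixed, solve Eq.(12) for $h$, with $v(a(t)+y,t)$ on the left-hand side. The contraction principle gives $\|h(t)\|_{H^{s+1}}\le C\epsilon$. The same iteration as before bounds every $H^m$ norm of $h(t)$ uniformly in time.

The functions $\phi(a(t)+y,t)$ and $\phi_{\nu,h(t)}(y)$ solve the same Schrödinger equation and vanish at $y=0$. They are therefore proportional, and $\phi/y$ is smooth and has no zeros. It follows that $u=v-2\partial_x^2\log|\phi|$ is a global one-pole solution with initial value $u_0$. Its perturbation is given by Eq.(11), so $\|f(t)\|_{H^s}\le C\epsilon$.

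To show that the perturbation leaves the wave we use the monotonicity argument of refs.[16,3]. Choose $c=C_1\epsilon\le1$ with $16\sup|v|\le c$. The function $p(x)=(1+e^{-\sqrt c\,x/2})^{-1}$ satisfies $p'''\le cp'/4$. With $p$ evaluated at $x-c(t+t_1)/2$,
$$\frac d{dt}\int pv^2=\int\left[-3p'v_x^2+\left(p'''-\tfrac c2p'-4p'v\right)v^2\right]\le0 .$$
Integration from $0$ to $t_1$ gives
$$\int_{x>ct_1}v(x,t_1)^2dx\le2\int p(x-ct_1/2)\,v_0^2\,dx\to0\qquad(t_1\to\infty). \tag{15}$$

Let $k=\phi_x/\phi-\mu\coth\mu y$. This function is bounded in every $H^m$ uniformly in time, $|k|\le C\epsilon$, and
$$k_y+(2\mu\coth\mu y+k)k=v,\qquad k(0)=0 .$$
The coefficient in brackets is at least $1$ for $y>0$ and at most $-1$ for $y<0$. Therefore
$$|k(y)|\le\Big|\int_0^ye^{-|y-z|}\,|v(a+z,t)|\,dz\Big| .$$
Since $a(t)\ge ct$ for $t\geq 0$, Young's inequality and Eq.(15) show that $k\to0$ in $L^2(x>ct)$. By interpolation, $v$ and $k$ tend to zero in every $H^m(x>ct)$. Finally $u-S_\mu(y)=v-2k_y$. With Eq.(14) and (A3) we have proved the following.

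**Theorem 1.** *For every $s>3/2$ there are $\delta,C>0$ with the following property. Let $f_0\in H^\infty$ be real, $f_0'(0)=0$ and $\epsilon=\|f_0\|_{H^s}\le\delta$. Then $S+f_0$ generates a unique one-pole solution for all real $t$, and*
$$\|f(t)\|_{H^s}+|\dot a(t)-4|\le C\epsilon .$$
*There is a number $\mu=1+\frac14\ell(f_0)+O(\epsilon^2)$ such that, for every $m$, as $t\to+\infty$,*
$$\dot a(t)\to4\mu^2,\qquad \|u(\cdot,t)-S_\mu(\cdot-a(t))\|_{H^m(x>C\epsilon t)}\to0 .$$

## 4 A blow-up criterion

In this section $f_0$ is a real Schwartz function of any size, with $f_0'(0)=0$. A *bound state* is a nonzero admissible solution $\psi$ for $u_0$, with $\operatorname{Re}\mu>0$, that decays at both ends. We call it *critical* if
$$\mathrm{fp}\!\int|\psi|^2\le0 .$$
Since $\operatorname{Im}(\bar\psi\psi')'=\operatorname{Im}\mu^2\,|\psi|^2$, this finite part is zero when $\mu$ is not real. We show that a critical bound state always exists, and that it decides whether the solution blows up.

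### 4.1 The existence of a critical bound state

In view of the indefinite product of ref.[8], this is an analogue of Pontryagin's theorem on nonpositive eigenvectors. We give a direct proof.

As in ref.[8], the pole can be removed by a complex Darboux transformation. Take $\psi_0=\theta_1+i\theta_2$ at $\mu=1$, and $r_0=\psi_0'/\psi_0$. The real solutions $\theta_1,\theta_2$ are independent. Hence $x\psi_0$ has no zeros and $\psi_0$ grows at both ends. The potential $w=u_0-2r_0'$ is smooth. It is a Schwartz function, because near $\pm\infty$ the function $k=r_0\mp1$ tends to zero and satisfies $k'+(k\pm2)k=u_0$.

Let $j_\pm\sim e^{\mp\mu x}$, $x\to\pm\infty$, be the Jost solutions for $w$. They are analytic for $\operatorname{Re}\mu>0$ and smooth up to the imaginary axis. Moreover $j_\pm(0)\to1$ and $W(j_+,j_-)/2\mu\to1$ as $|\mu|\to\infty$ in the closed half-plane. These facts follow from the usual Volterra series [17], which does not use that $w$ is real.

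The admissible Jost solutions for $u_0$ are
$$\psi_\pm=\pm\frac{j_\pm'+r_0j_\pm}{1-\mu}.$$
The singularity at $\mu=1$ is removable, because there $j_\pm$ are multiples of $1/\psi_0$. Put $F_\pm=\lim_{x\to0}x\psi_\pm$ and $d=W(\psi_+,\psi_-)/2\mu$. For $|\mu|\to\infty$ we obtain
$$d=\frac{\mu+1}{\mu-1}\,\frac{W(j_+,j_-)}{2\mu}\to1,\qquad F_+F_-=-\frac{j_+(0)j_-(0)}{(\mu-1)^2}=O(|\mu|^{-2}). \tag{16}$$

For imaginary $\mu\ne0$, comparison of Wronskians gives $\psi_-=d\bar\psi_++b\psi_+$ with $|d|^2-|b|^2=1$. Also $F_+\ne0$, since the independent solutions $\psi_+$ and $\bar\psi_+$ cannot both be multiples of $\theta_2$. Thus
$$\operatorname{Re}\frac{F_+F_-}{d}=|F_+|^2+\operatorname{Re}\frac{bF_+^2}{d}>0. \tag{17}$$

The function $\mu d$ is smooth at $\mu=0$. So as $\mu\to0$, either $|d|\to\infty$, or $d$ has a limit of modulus at least one. Consequently $1/d$ is continuous near the whole imaginary axis, and $d$ has finitely many zeros $\mu_j$. These are the parameters of the bound states. By Eq.(16) and the residue theorem,
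$$\frac1{2\pi}\int_{\mathbb R}\frac{F_+F_-}{d}(i\xi)\,d\xi+\sum_j\operatorname*{Res}_{\mu_j}\frac{F_+F_-}{d}=0. \tag{18}$$

Differentiation of the Schrödinger equation in $\mu$ gives
$$W(\psi_+,\partial_\mu\psi_-)'=2\mu\psi_+\psi_-=-W(\partial_\mu\psi_+,\psi_-)' .$$
At $\mu_j$ the first Wronskian vanishes at $-\infty$ and the second at $+\infty$. By Eq.(5), $\partial_\mu d(\mu_j)=\mathrm{fp}\!\int\psi_+\psi_-$.

Suppose that no bound state is critical. Then every $\mu_j$ is real and simple, and its residue equals $F_+^2/\mathrm{fp}\!\int\psi_+^2\ge0$. Together with Eq.(17) this contradicts Eq.(18). Hence a critical bound state exists.

### 4.2 The time-evolution of the pole

Let $\psi$ be a critical bound state, with $\mu=\alpha+i\beta$. We may assume that $\beta\ge0$, and that $\psi$ is real if $\beta=0$. The function $\psi$ has a pole, since otherwise $\int|\psi|^2>0$.

Let $\omega$ be the primitive of $|\psi|^2$ of finite order with $\omega(-\infty)=0$. It exists by (A2) and has a simple pole. It is positive for $x<0$. For $x>0$ it is negative, because it increases to $\omega(+\infty)\le0$. Thus $x\omega$ is smooth and has no zeros. Define
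$$v_0=u_0-2(\log|\omega|)'',\qquad\phi_0=\bar\psi/\omega,\qquad\tau_0=-1/\omega .$$
These functions are smooth. By Eq.(10), $\phi_0$ is a solution for $v_0$. Applying (A1) to both Darboux steps gives $v_0\in H^\infty$.

The first step uses $\psi$, which decays at both ends. The second uses $\omega/\psi$, which decays at $-\infty$, and decays at $+\infty$ exactly when $\omega(+\infty)=0$. Eqs.(5) and (8) therefore give
$$P=\|v_0\|_{L^2}^2+\begin{cases}\frac{32}3\operatorname{Re}\mu^3,&\omega(+\infty)=0,\\[2pt] \frac{16}3\mu^3,&\omega(+\infty)<0.\end{cases} \tag{19}$$
The second case occurs only for real $\mu$.

Let $v$ be the regular solution starting from $v_0$, and let $\phi$ solve its Lax pair with initial value $\phi_0$. We have $\tau_0'=|\phi_0|^2$, and $\tau_0=\operatorname{Im}(\bar\phi_0\phi_0')/\operatorname{Im}\mu^2$ if $\beta>0$. So $\tau_0$ extends to a solution $\tau$ of Eq.(9), with $q=v$ and $\chi=\phi$. By Eq.(10),
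$$u=v-2\partial_x^2\log|\tau| \tag{20}$$
solves Eq.(1) where $\tau\neq0$, and equals $u_0$ at $t=0$.

The function $\tau(\cdot,t)$ is strictly increasing. It tends to $-\infty$ on the left, where $\phi$ grows. If $\omega(+\infty)=0$, then $\phi$ also grows on the right and $\tau\to+\infty$. Otherwise $\phi$ decays on the right, and Eq.(9) gives
$$\tau=\tau_\infty-\int_x^\infty\phi^2,\qquad \tau_\infty=-1/\omega(+\infty)>0. \tag{21}$$
In both cases $\tau(\cdot,t)$ has a single zero $a(t)$, which is continuous in $t$.

The set
$$Z=\{t:\phi(a(t),t)=0\}$$
is closed and does not contain $0$. Let $(T_-,T_+)$ be the component of its complement that contains $0$. On this interval the zero of $\tau$ is simple. By (A1), Eq.(20) is then a one-pole solution.

Let $T$ be a finite endpoint and $a_*=a(T)$. At $(a_*,T)$, Eq.(9) gives
$$\tau=\tau_x=\tau_{xx}=0,\qquad \tau_{xxx}=2|\phi_x|^2>0,\qquad\tau_t=4|\phi_x|^2 .$$
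Let $\rho$ be the real cube root of $12(T-t)$. By Taylor's formula, as $t\to T$, $\rho^{-3}\tau(a_*+\rho\xi,t)$ converges in $C^\infty_{\rm loc}$ to a positive multiple of $\xi^3-1$. Hence
$$a(t)-a_*\sim\rho,\qquad \rho^2f(\rho\eta,t)\to F(\eta)=-2\partial_\eta^2\log(\eta^2+3\eta+3)\quad\text{in }C^\infty_{\rm loc}. \tag{22}$$
This is the triple pole collision of the rational solution $-2\partial_x^2\log(x^3+12t)$ of ref.[9]. Since $F(0)=2/3$, Eq.(4) gives $\dot a\sim-4\rho^{-2}$.

Pair $f$ with $g(y/\rho)$, where $g\in C_c^\infty$ and $\int Fg\ne0$. For $-3/2<s\le0$ this gives $\|f(t)\|_{H^s}\ge c|\rho|^{-3/2-s}$. Therefore
$$\|f(t)\|_{H^s}\to\infty\quad(t\to T)\quad\text{for every }s>-3/2. \tag{23}$$
By (A3), $(T_-,T_+)$ is the maximal interval of existence of the one-pole solution. It remains to locate $Z$.

### 4.3 The case of a real parameter

By Eq.(7), the zeros of $\phi$ move along the curves $\dot z=4\mu^2-2v(z,t)$ that start at the zeros of $\psi$. Along such a curve
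$$\frac d{dt}\tau(z(t),t)=4\phi_x(z(t),t)^2>0. \tag{24}$$
The set $Z$ consists of the times at which one of the functions $\tau(z(t),t)$ vanishes. We show that each of them does vanish. For this it suffices to bound $\phi_x(z)^2$ from below as long as $\tau(z,t)$ lies between its initial value and zero.

Suppose first that $-\mu^2$ is not an eigenvalue of $L=-\partial_x^2+v$. The spectrum is constant and $v$ is bounded. Hence the Green function $G(\cdot,z)=(L+\mu^2)^{-1}\delta_z$ is bounded in $H^1$, uniformly in $z$ and $t$. There are two possibilities.

- If $\phi$ decays on the right, then $\phi\,1_{x>z}=-\phi_x(z)G(\cdot,z)$. Eq.(21) gives $\tau_\infty-\tau(z,t)\le C\phi_x(z)^2$, which is the required bound.
- If $\phi$ grows at both ends, write $\phi=\phi_++\phi_-$, where $\phi_\pm$ solve the pair and decay at $\pm\infty$. Their Wronskian $W$ is a nonzero constant. At a zero of $\phi$ we have $W=\phi_+(z)\phi_x(z)$ and $G(z,z)=-\phi_+(z)^2/W$. Hence $\phi_x(z)^2=|W/G(z,z)|\ge c$.

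Suppose next that $-\mu^2$ is an eigenvalue. Let $\chi$ be an eigenfunction evolving by Eq.(7). Its $L^2$ norm is constant by Eq.(9), so $\chi$ is uniformly bounded. Since $\phi$ grows on the left, $W(\chi,\phi)=\chi(z)\phi_x(z)$ is a nonzero constant. Again $\phi_x(z)^2\ge c$.

Each zero of $\psi$ thus contributes exactly one time to $Z$. Since $\tau_0(x)$ has the sign of $x$, this time is positive for a zero to the left of the pole and negative for a zero to the right.

### 4.4 The case of a non-real parameter

Now $\tau=\operatorname{Im}(\bar\phi\phi_x)/\operatorname{Im}\mu^2$, so every zero of $\phi$ gives a time in $Z$. We rescale so that $|\mu|=1$. Let $K$ be a number with
$$1/\beta\le K,\qquad \|v\|_{L^2}^2\le4K\alpha\beta^2. \tag{25}$$
In this subsection constants depend on $K$ only.

Since $L$ is self-adjoint, $-\mu^2$ is not an eigenvalue. So $\phi=\phi_++\phi_-$ as above, with both terms nonzero. The identity
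$$\operatorname{Im}(\bar\phi_-\partial_x\phi_-)=2\alpha\beta\int_{-\infty}^x|\phi_-|^2$$
shows that $\phi_-$ has no zeros, and that $r=\partial_x\phi_-/\phi_-=r_1+ir_2$ has $r_2>0$.

We first bound $r$. Put
$$\Gamma=\frac{|r-\bar\mu|^2}{r_2}=\frac{|r-\mu|^2}{r_2}+4\beta .$$
The equation $r_x=v+\mu^2-r^2$ gives
$$\Gamma_x=\frac{2v(r_1-\alpha)}{r_2}-2\alpha\Big(1+\frac\beta{r_2}\Big)(\Gamma-4\beta).$$
Using $2\beta|r_1-\alpha|\le|r-\bar\mu|^2$ and $|v|/\beta\le\alpha+v^2/(4\alpha\beta^2)$, we find
$$\Gamma_x\le\Big(\frac{v^2}{4\alpha\beta^2}-\alpha\Big)\Gamma+8\alpha\beta .$$
Since $\Gamma\to4\beta$ at $-\infty$, Gronwall's inequality gives $\Gamma\le8\beta e^K$. Also $|r-\bar\mu|\le\Gamma$. Hence $r$ is bounded. As $\operatorname{Im}(r+\mu)\ge\beta$, the principal value of $\log(r+\mu)$ is bounded too.

Let $E=\log\phi_--(\mu x-4\mu^3t)$, with a continuous branch of the logarithm on the $(x,t)$-plane. Then
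$$E_x=\frac v{r+\mu}-\partial_x\log(r+\mu),\qquad E_t=2vr-v_x-4\mu^2E_x. \tag{26}$$
By the first equation and Eq.(25), the oscillation of $E$ on an $x$-interval of length $R\ge1$ is at most $C(1+\sqrt{\alpha R})$.

Take a smooth function $\zeta$ supported in this interval, with $\int\zeta=1$, $|\zeta|\le C/R$ and $|\zeta'|\le C/R^2$. Since $\int\zeta'=0$, the second equation gives
$$\Big|\frac d{dt}\int\zeta E\Big|=\Big|\int\left(2\zeta vr+\zeta'v+4\mu^2\zeta'E\right)\Big|\le\frac CR\left(1+\sqrt{\alpha R}\right).$$
So the oscillation of $E$ on any square of side $R$ in the $(x,t)$-plane is at most $C(1+\sqrt{\alpha R})$. By the symmetry $(x,t)\to(-x,-t)$, the same holds for $\log\phi_++(\mu x-4\mu^3t)$.

Put $\Phi=\log\phi_--\log\phi_+$. The zeros of $\phi$ are the points at which $\Phi$ is an odd multiple of $i\pi$. Fix any time $t_1$. Since $\operatorname{Re}\Phi\to\pm\infty$ as $x\to\pm\infty$, there are a point $x_1$ and an odd integer $n$ with $|\Phi(x_1,t_1)-in\pi|\le\pi$. On the disc $\xi^2+\sigma^2\le R^2$ we then have
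$$\Phi(x_1+\xi,t_1+\sigma)-in\pi=M(\xi,\sigma)+\mathcal E(\xi,\sigma),\qquad|\mathcal E|\le C\left(1+\sqrt{\alpha R}\right),$$
where $M(\xi,\sigma)=2\mu(\xi-4\mu^2\sigma)$.

The real-linear map $M$ has $|\det M|=32\alpha\beta$ and norm at most $10$, so $\|M^{-1}\|\le1/(3\alpha\beta)$. Take $R=C_2/\alpha$, with $C_2$ large in terms of $K$. Then $-M^{-1}\mathcal E$ maps the disc into itself. By Brouwer's theorem it has a fixed point, and this is a zero of $\phi$.

Thus $Z$ meets every closed interval of length $2C_2/\alpha$. In the original units,
$$T_+-T_-\le\frac{2C_2}{\alpha|\mu|^2}. \tag{27}$$

Finally let $P<0$. By Eq.(19), $\mu$ is not real and
$$\|v\|_{L^2}^2+|P|=\tfrac{32}3\alpha(3\beta^2-\alpha^2)\le32\alpha\beta^2 .$$
In particular $\beta>|\mu|/2$. After rescaling, Eq.(25) holds with $K=8$, so $C_2$ is an absolute constant. Moreover $\alpha|\mu|^2\ge|P|/32$. We have obtained the following criterion.

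**Theorem 2.** *Let $f_0$ be a real Schwartz function with $f_0'(0)=0$. Then $u_0=S+f_0$ generates a unique one-pole solution on a maximal interval $(T_-,T_+)$. At a finite endpoint it blows up as in Eqs.(22) and (23). The potential $u_0$ has a critical bound state. For any such state $\psi$, with parameter $\mu$, the following holds.*

*(i) If $\mu$ is real, then $T_+$ is finite if and only if $\psi$ has a zero to the left of the pole. Likewise $T_-$ is finite if and only if $\psi$ has a zero to the right of the pole.*

*(ii) If $\mu$ is not real, then both $T_+$ and $T_-$ are finite.*

*If $P<0$, case (ii) occurs and $T_+-T_-\le C_0/|P|$, where $C_0$ is an absolute constant.*

The momentum $16\mu^3/3$ of the global solutions $S_\mu$ takes every positive value, so the level $P=0$ cannot be raised. Rescaling any solution with $P<0$ shows that the order $1/|P|$ is optimal.

## 5 An example at the threshold

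We now construct small perturbations with very negative momentum. Fix a nonzero function $b\ge0$ in $C_c^\infty(\frac12,1)$, and put
$$b_j(y)=2^{-j}b(2^jy),\qquad g_n=-n^{-2/3}\sum_{j=n+1}^{2n}b_j .$$
The $b_j$ have disjoint supports, so $\|g_n\|_{C^1}\le Cn^{-2/3}$. For $j\le l$,
$$|\langle b_j,b_l\rangle_{H^{3/2}}|\le\|b_j\|_{H^2}\|b_l\|_{H^1}\le C2^{-(l-j)/2}.$$
On the other hand, $\ell(b_j)\ge c\int b(y)y^{-2}dy$, with $c>0$ independent of $j$. Summation gives
$$\|g_n\|_{H^{3/2}}\le Cn^{-1/6},\qquad\ell(g_n)\le-cn^{1/3}.$$
By Eq.(6), for fixed $f_0$ and large $n$ the momentum of $S+f_0+g_n$ is at most $-cn^{1/3}$. Theorem 2 then bounds the lifespan by $Cn^{-1/3}$. This proves our last result.

**Theorem 3.** *Let $f_0$ be as in Theorem 2, and let $\epsilon>0$. There is a real $g\in C_c^\infty(0,\epsilon)$ with $\|g\|_{H^{3/2}}+\|g\|_{C^1}<\epsilon$ such that the solution starting from $S+f_0+g$ blows up at a time $0<T_+<\epsilon$. Its perturbation then tends to infinity in $H^s$ for every $s>-3/2$. In particular, taking $f_0=0$, the singular wave is unstable in $H^s$ for $-3/2<s\le3/2$.*

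## 6 Conclusions

In the whole range $s>-3/2$, which lies above the scaling exponent of the KdV-equation, the singular wave is stable in $H^s$ if and only if $s>3/2$. The instability asserted in ref.[11] therefore holds for the shape of the wave when $s\le3/2$, in the strong form of finite-time blow-up. For $s>3/2$ the wave behaves like the soliton: it changes its speed slightly and leaves the perturbation behind.

The threshold is set by the functional $\ell$. This functional gives the first-order change of both the speed and the momentum, and it is controlled by the $H^s$ norm only for $s>3/2$.

For rapidly decreasing data of any size, blow-up is decided by a single bound state. It always has the same profile, in which the speed of the pole diverges like $|T-t|^{-2/3}$. Blow-up means here that the solution leaves the class (3). Eq.(20) continues it through the collision. Solutions with several real poles have not been treated.

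## Appendix A: The Lax pair at infinity and at the pole

*Proof of (A1).* At $t=0$, the limits $\pm\mu$ and the dimension of the decaying space are given by the Poincaré-Perron theorem for $\chi''=(\mu^2+q)\chi$ with $q\to0$ [18, Chapter X].

For fixed $x$, Eq.(7) is a linear system in $t$ for $(\chi,\chi_x)$. As $|x|\to\infty$ its matrix converges, locally uniformly in $t$, to a constant matrix with eigenvectors $(1,\pm\mu)$. So the limit of $\chi_x/\chi$ persists, and is attained locally uniformly in $t$.

The difference $k=\chi_x/\chi\mp\mu$ satisfies $k_x+(k\pm2\mu)k=q$. Where $|k|\le\alpha=\operatorname{Re}\mu$, multiply by $\bar k$, take the real part and integrate over an interval. This gives $\alpha\int|k|^2\le\alpha^2+\int|qk|$, which bounds $k$ in $L^2$. The equation then bounds its derivatives.

*Proof of (A2).* For meromorphic potentials this is the condition of Duistermaat and Grünbaum [19]. In the smooth case put $V=u+\mu^2-2/y^2$, so that $V'(0)=0$. The function $\theta_2=y^2\Theta$ is a solution if
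$$\Theta(y)=1+\int_0^yz\int_0^1\sigma^4(V\Theta)(\sigma z)\,d\sigma\,dz. \tag{A-1}$$
Near $y=0$ this equation is a contraction on continuous functions, and its right-hand side gains a derivative. So $\Theta$ is smooth in $y$ and in parameters.

Eq.(A-1) gives $\Theta'(0)=\Theta'''(0)=0$. Hence $\theta_2^{-2}$ is the sum of $y^{-4}$, a multiple of $y^{-2}$ and a smooth function. The second solution $\theta_1=-3\theta_2\int\theta_2^{-2}$ therefore has the stated form.

A solution of finite order that vanishes for $y<0$ vanishes to infinite order at $y=0$. Being a combination of $\theta_1$ and $\theta_2$ for $y>0$, it vanishes there too. So $\theta_1,\theta_2$ span the admissible solutions.

*Proof of (A3).* We first prove uniqueness for complex regular solutions $w_1,w_2$ on $[0,T]$. Their difference satisfies $z_t+z_{xxx}=(Bz)_x$, with $B=3(w_1+w_2)$. Define $p$ by $p(-\infty)=1$ and
$$p'(x)=|B(x,0)|^2+\int_0^T\left(|B|^2+|B_t|^2\right)dt .$$
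Then $p$ and its derivatives are bounded, and $|B|^2\le p'$. Consequently
$$\frac d{dt}\int p|z|^2=\int\left[-3p'|z_x|^2+p'''|z|^2+2p\operatorname{Re}\big(\bar z(Bz)_x\big)\right]\le C\int p|z|^2 .$$
So $z=0$ if it vanishes initially. Negative times follow by reflection.

Now let $u$ be a one-pole solution. The operator $D=\partial_t-(2u-4\mu^2)\partial_x+u_x$ maps families of solutions of the Schrödinger equation to solutions, and it preserves finite order. By (A2), $D(\theta_1,\theta_2)=(\theta_1,\theta_2)Q(t)$ for a smooth matrix $Q$. On admissible solutions, the Lax pair thus reduces to a linear $2\times2$ system in $t$.

Take $\mu=1$, and let $\chi$ be the admissible solution of the pair with initial value $\theta_1+i\theta_2$. Its real and imaginary parts remain independent, so $y\chi$ has no zeros. By (A1), $w=u-2(\chi_x/\chi)_x$ is a complex regular solution, and it is therefore determined by $u_0$. The same is then true of the solution $1/\chi$ of its Lax pair, and hence of $u$.

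## Appendix B: The operators $A_+$ and $\Lambda$

Let $s>3/2$, $I=(-2,2)$ and $\gamma=\min(s-\frac32,\frac12)$. For $0<\sigma\le1$ write $g_\sigma(y)=g(\sigma y)$. Then
$$\|g_\sigma\|_{H^s(I)}\le C\|g\|_{H^s(I)}, \tag{B-1}$$
$$\|g_\sigma\|_{H^s(I)}\le C\sigma^{1+\gamma}\|g\|_{H^s(I)}\quad\text{if }g(0)=g'(0)=0. \tag{B-2}$$
For the derivatives of order $0$ and $1$ this follows from $H^s\subset C^{1,\gamma}$. The $L^2$ norm of a derivative of order $j\ge2$ gains a factor $\sigma^{j-1/2}$, and the Slobodeckij seminorm gains $\sigma^{s-1/2}$.

*Boundedness.* For $h\in Y^s$ we have $h/y=\int_0^1(h')_\sigma\,d\sigma$. By Eq.(B-1), the operators $A_\pm:Y^s\to H^s$ are bounded. Taylor expansion gives $(A_-h)'(0)=0$, so $\Lambda$ maps into $X^s$.

*The operator $A_+$.* It is injective, since the homogeneous solutions on each half-line are multiples of $\sinh^{-2}y$. For $g\in H^s$, a solution of $A_+h=g$ is
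$$h=\frac1{\sinh^2y}\int_0^yg(z)\sinh^2z\,dz=\frac y{J(y)}\int_0^1\sigma^2(Jg)_\sigma\,d\sigma,\qquad J(y)=\frac{\sinh^2y}{y^2}.$$
The second form gives $h/y\in H^s(I)$, and the equation then gives $h\in H^{s+1}(I)$. In the first form $\sinh^2z/\sinh^2y\le e^{-2|y-z|}$, so $h\in L^2(\mathbb R)$. The equation then gives $h\in H^{s+1}(|y|>1)$. Thus $A_+$ is bijective.

*The operator $\Lambda$.* The $C^2$ solutions of $A_-h=\nu\operatorname{sech}^2y$ are
$$h=\nu(\sinh2y-\tanh y)+c\sinh^2y. \tag{B-3}$$
The constant $c$ is the same on both half-lines, because $h''$ is continuous. At $\pm\infty$ we have $h/\sinh^2y\to c\pm2\nu$. Since $Y^s\subset C^2\cap L^2$, the operator $\Lambda$ is injective.

For $f\in X^s$ put $g=(f-f(0))/J$, so that $g(0)=g'(0)=0$. A solution of $A_-h_1=f$ is
$$h_1=f(0)\sinh y\cosh y-\sinh^2y\int_0^y\frac{g(z)}{z^2}dz=f(0)\sinh y\cosh y-yJ\int_0^1\sigma^{-2}g_\sigma\,d\sigma .$$
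By Eq.(B-2) the last integral converges in $H^s(I)$, because $\gamma>0$. Hence $h_1/y\in H^s(I)$, and the equation gives $h_1\in H^{s+1}(I)$.

For $\pm y>1$, variation of constants gives
$$h_1=d_\pm\sinh^2y+\sinh^2y\int_y^{\pm\infty}\frac{f(z)}{\sinh^2z}\,dz,$$
with constants $d_\pm$. The last term is in $L^2$ by Young's inequality. Add to $h_1$ the function (B-3) with $c\pm2\nu=-d_\pm$. The sum $h$ is in $L^2$, hence in $Y^s$ by the equation, and $\Lambda(\nu,h)=f$.

Both operators are bounded bijections, and the open mapping theorem proves Eq.(13).
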